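\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ls}{\lesssim_*}

\title[A separatrix obstruction to nonlinear damping]{A separatrix obstruction to nonlinear Landau damping for analytic perturbations of inhomogeneous states of the Vlasov-HMF model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Vlasov-HMF model near a linearly stable inhomogeneous stationary state $\eta$, for instance any magnetized Maxwell--Boltzmann state. We show that the linear damping estimates have no nonlinear counterpart, whatever the regularity of the perturbation. We construct a fixed entire function $r$, with Gaussian decay, whose linearized magnetization decays like a prescribed large power of $t$. For every small $\eps$, the magnetization of the nonlinear solution issued from $\eta+\eps r$ oscillates with amplitude at least $\eps^2t^{-3/2}$, up to logarithms, over a polynomial range of times. It violates any given bound $C\eps t^{-3}$ well before the time $1/\eps$. The oscillation is produced by particles which linger near the hyperbolic point of the pendulum.
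\end{abstract}

\maketitle

\section{Introduction}

The Vlasov-HMF (Hamiltonian Mean-Field) model describes particles on the circle which attract each other through a cosine potential. We work with \emph{even} distributions, $f(t,x,v)=f(t,-x,-v)$. This symmetry is preserved by the evolution, and the equation is then
\begin{equation}\label{VHMF}
\partial_tf+v\,\partial_xf-M(t)\sin x\,\partial_vf=0,\qquad M(t)=\int_{\T\times\R}f(t,z)\cos x\dd z .
\end{equation}
Here $z=(x,v)$, $\T=\R/2\pi\Z$ and $\mathrm dz=\mathrm dx\,\mathrm dv/2\pi$. The number $M(t)$ is the magnetization. The force is bounded by $\|f\|_{L^1}$, so solutions are global. The scaling
\begin{equation}\label{scaling}
f(t,x,v)\longmapsto \zeta f(\zeta t,x,v/\zeta),\qquad \zeta>0,
\end{equation}
preserves \eqref{VHMF} and multiplies the magnetization by $\zeta^2$. We use it to normalize the inhomogeneous stationary states as
\begin{equation}\label{state}
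\eta=G(H),\qquad H(x,v)=\frac{v^2}2-1-\cos x,\qquad \int\eta\cos x\dd z=1 .
\end{equation}
Let $\psi_t$ be the flow of the pendulum Hamiltonian $H$. Its \emph{separatrix} is the level $H=0$, which contains the hyperbolic point $(\pi,0)$. With $\{f,g\}=\partial_xf\partial_vg-\partial_vf\partial_xg$, the linearization of \eqref{VHMF} at $\eta$ is
\begin{equation}\label{lin}
\partial_t\rho_1+\{\rho_1,H\}=e(t)\,G'(H)\,v\sin x,\qquad e(t)=\int\rho_1(t,z)\cos x\dd z,\qquad \rho_1(0)=r .
\end{equation}

Around homogeneous states, linear damping persists in the nonlinear equation for sufficiently regular perturbations. Mouhot and Villani \cite{MV} proved this for the Vlasov--Poisson system and analytic data; see \cite{BMM,IPWW} for Gevrey data. For the HMF model Sobolev regularity is enough, by a theorem of Faou and Rousset \cite{FR}. The obstructions known in this setting are small stationary waves \cite{LZ} and chains of plasma echoes \cite{Bed,Zil,Luo}. Both disappear for analytic data.

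Around inhomogeneous states, the algebraic character of the linear damping was identified by Barr\'e, Olivetti and Yamaguchi \cite{BOY}. Faou, Horsin and Rousset \cite{FHR} proved that $|e(t)|\lesssim\langle t\rangle^{-3}$ under a Penrose condition on $\eta$ and an orthogonality condition on $r$, and they left the nonlinear problem open. The linear theory has since been completed in \cite{BGHP}. On the nonlinear side, Faou, Rousset and Seetohul \cite{FRS} showed that perturbations of size $\eps$ decay at the linear rate up to times of order $1/\eps$. Their states and perturbations are supported strictly inside the separatrix, and the perturbations vanish near the elliptic point. They remark that it is unclear whether analyticity would give longer times. A finite-time result for trapped particles in an external potential is due to Chaturvedi and Luk \cite{CL}.

The analogue of the theorems of \cite{MV,FR} would say that, for $r$ regular enough and $\eps$ small, the solution issued from $\eta+\eps r$ satisfies
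\begin{equation}\label{hope}
|M(t)-M_\infty|\le C\eps\langle t\rangle^{-3}\qquad(t\ge0),
\end{equation}
where $M_\infty$ may depend on $\eps$ and $C$ does not. \emph{We prove that this is false for every magnetized Maxwell--Boltzmann state, and for a single perturbation $r$ of the form polynomial times Gaussian.} Thus no analytic or Gevrey norm restores \eqref{hope}. The estimate already fails on the time interval considered in \cite{FRS}. We know of no earlier obstruction of this kind for analytic data near a Penrose stable state.

The mechanism is as follows. A particle close to the separatrix which crosses $x=0$ at time $\tau$ receives from the linear field an energy $\eps m(\tau)$, where $m$ is a Melnikov function \cite{Mel}. If it leaves with energy $Y$, it returns after a time $\log(32/|Y|)$. Because of this delay, the oscillation of $m$ in time becomes an oscillation of the distribution in $\log|Y|$, which is singular on the curve $Y=0$. The next crossing moves this curve to regular energy levels, of size about $\eps$. Where the curve is tangent to a level, phase mixing only gives the decay $t^{-3/2}$. The effect involves two kicks, like the plasma echo \cite{GOM}, but the small scales are created by the hyperbolic point.

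We describe the successive crossings by the classical separatrix map \cite{ZF,Chi}. The difficulty is that the layer around the separatrix also contains chaotic trajectories, which we cannot describe and whose contribution might cancel the one above. To exclude this, we test the magnetization against the fundamental frequency of the chosen level. Only two thin bands of energies respond significantly to this frequency, and on these bands the motion can be computed.

\section{Statements of the main results}

\subsection{The stationary states and the linear equation}

We assume that $G$ is smooth on $[-2,\infty)$, that each of its derivatives is $O(e^{-cy})$ for some $c>0$, and that
\begin{equation}\label{hypG}
G'(0)\neq0,\qquad \inf_{\mathrm{Im}\,\xi\le0}|1-\hat K(\xi)|>0 .
\end{equation}
Here
$$K(t)=\int G'(H)\,v\sin x\;(\cos x)\circ\psi_t\dd z,\qquad \hat K(\xi)=\int_0^\infty K(t)e^{-it\xi}\dd t .$$
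The first condition says that $\eta$ is not flat at the separatrix. The second is the Penrose condition of \cite{FHR} for the cosine component. Both hold for the Maxwell--Boltzmann states $G(y)=\alpha e^{-\beta y}$, for all $\beta>0$, with $\alpha$ determined by \eqref{state}; see \cite[Proposition 6.5]{FHR} and \cite[Theorem 1.1]{BGHP}.

\begin{proposition}\label{proplin}
Let $\sigma\ge3$ be an integer and $\gamma>0$. There is a real even function
\begin{equation}\label{formr}
r(x,v)=p(\cos x,\sin x,v)\,e^{-\gamma v^2},\qquad p\ \text{a polynomial},
\end{equation}
of integral zero, for which the solution of \eqref{lin} satisfies
\begin{equation}\label{tail}
e(t)=t^{-\sigma}\cos 2t+O(t^{-\sigma-3/2}),\qquad t\to+\infty .
\end{equation}
\end{proposition}

The proof shows that \eqref{tail} follows from finitely many affine conditions on $r$, one of which is the orthogonality condition of \cite{FHR}. For a Maxwell--Boltzmann state and $\gamma>\beta/2$, the datum $\eta+\eps r$ is positive when $\eps$ is small.

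\subsection{Failure of nonlinear damping}

Throughout the paper, $L=\log(1/\eps)$.

\begin{theorem}\label{main}
There is $\sigma_0$ with the following property. Let $\eta$ satisfy \eqref{state} and \eqref{hypG}, and let $r$ satisfy \eqref{formr} and \eqref{tail} with $\sigma\ge\sigma_0$. There are $C_*,\eps_0>0$ such that, for $0<\eps<\eps_0$, the solution of \eqref{VHMF} with datum $\eta+\eps r$ satisfies the following. For every $M_\infty\in\R$ and every
\begin{equation}\label{rangeT}
\eps^{-1/10}\le T\le\eps^{-17/25},
\end{equation}
there is a time $t\in[T_1/2,3T]$, where $T_1=\min(T,\eps^{-2/5})$, at which
\begin{equation}\label{lower}
|M(t)-M_\infty|\ge L^{-C_*}\,\eps^2\,T^{3/2}\,t^{-3}.
\end{equation}
\end{theorem}

Taking first $T\le\eps^{-2/5}$ and then $T=\eps^{-17/25}$, we obtain the two statements of the abstract.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, for $\eps$ small:
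\begin{itemize}
\item[(i)] If $\eps^{-1/10}\le T\le \eps^{-2/5}$, the oscillation of $M$ on $[T/2,3T]$ is at least $L^{-C_*-1}\eps^2T^{-3/2}$.
\item[(ii)] For every $M_\infty\in\R$,
$$\sup_{1\le t\le 3\eps^{-17/25}}t^3\,|M(t)-M_\infty|\ge\eps^{99/100}.$$
\end{itemize}
In particular \eqref{hope} fails in every function space which contains $r$.
\end{corollary}

\begin{remark}
These statements hold for each small $\eps$, but they concern times which are polynomial in $1/\eps$. We do not prove that $M(t)$ fails to converge, and we do not exclude a bound $C(\eps)t^{-3}$ with $C(\eps)/\eps\to\infty$. The proof needs $\sigma$ large, so it does not cover generic $r$, for which $\sigma=3$. The numerical exponents are not optimized.
\end{remark}

\subsection{Two intermediate estimates}

From now on $r$ is as in Theorem \ref{main} and $\eps$ is small. The first estimate compares the nonlinear and linear magnetizations.

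\begin{proposition}\label{propearly}
For the solution with datum $\eta+\eps r$, we have $|M(t)-1|\lesssim\eps$ on $[0,\eps^{-2/5}]$, and there is a constant $\mu=\mu(\eps)$ such that
$$|\mu|+\|M-1-\eps e-\mu\|_{L^2(0,\eps^{-2/5})}\lesssim\eps^{1.99}.$$
\end{proposition}

The second says that a field which is close to the linear one must contain a further oscillation.

\begin{proposition}\label{propecho}
Let $T$ satisfy \eqref{rangeT}. Let $f$ be an even solution of \eqref{VHMF} with $f(0)=\eta+\eps r+O(\eps^{3/2}e^{-cv^2})$. Assume that $E=M-1$ satisfies $|E|\lesssim\eps$ on $[0,2T]$ and
\begin{equation}\label{hypE}
\int_0^{2T}|E-\eps e|\dd t\lesssim\eps^{1.1}T^{-1},\qquad \int_0^{2T}t\,|E-\eps e|\dd t\lesssim\eps^{1.04}T^{-1/2}.
\end{equation}
Then, for some $C$ and all small $\eps$,
$$\int_T^{2T}|E(t)|\dd t\ge L^{-C}\eps^2T^{-1/2}.$$
\end{proposition}

\subsection{Organization and notation}

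Section \ref{secmain} deduces Theorem \ref{main} from Propositions \ref{propearly} and \ref{propecho}. Sections \ref{seclin}, \ref{secearly} and \ref{sececho} prove the three propositions. Section \ref{secaa} contains the facts about the pendulum that they use.

Constants may depend on $G$, $r$ and $\sigma$, unless they are called absolute. They never depend on $\eps$ or $T$. We write $A\ls B$, or $A=O_*(B)$, if $|A|\le L^CB$ for some $C$. We fix
$$\delta=10^{-3},\qquad t'=\eps^{-\delta},$$
and take $\sigma_0$ so large that $\int_{t'}^\infty t|e(t)|\dd t\lesssim\eps^3$. One more condition on $\sigma_0$ appears in Section \ref{secmap}.

For an energy $y\neq0$, $P(y)$ is the time between two consecutive crossings of $x=0$ by the pendulum. This is the period if $y>0$ and half the period if $y<0$. We set
$$\omega=2\pi/P,\qquad d=\min(1,|y|),\qquad z_y(t)=\psi_t\big(0,\sqrt{2y+4}\,\big),$$
and we regard $P$, $\omega$ and $d$ also as functions of $z$ through $y=H(z)$. For an even function $F$,
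\begin{equation}\label{coarea}
\int F\dd z=\frac1\pi\int\!\!\int_0^{P(y)}F(z_y(t))\dd t\dd y .
\end{equation}

\section{Proof of Theorem \ref{main}}\label{secmain}

Suppose that $|M(t)-M_\infty|\le L^{-C_*}\eps^2T^{3/2}t^{-3}$ on $[T_1/2,3T]$, where $C_*\ge0$ will be chosen last. Put
$$X=\eps^{1.99}T_1^{1/2}+\eps^2T^{3/2}T_1^{-2}.$$
Integrating over $[T_1/2,T_1]$ and using Proposition \ref{propearly}, we find $T_1|M_\infty-1-\mu|\lesssim X$. Hence $|M_\infty-1|\lesssim\eps^{1.99}$, and $|M-M_\infty|\lesssim\eps$ on $[0,3T]$. We use Proposition \ref{propearly} before $T_1$ and the assumption after $T_1$ to get
$$\int_0^{3T}|M-M_\infty-\eps e|\dd t\lesssim X,\qquad\int_0^{3T}t\,|M-M_\infty-\eps e|\dd t\lesssim T_1X .$$
By \eqref{rangeT},
$$\frac{XT}\eps\le\eps^{0.11}+\eps^{0.1},\qquad\frac{T_1XT^{1/2}}\eps\le\eps^{0.05}+\eps^{0.04}.$$

Now apply \eqref{scaling} with $\zeta=M_\infty^{-1/2}=1+O(\eps^{1.99})$. The new solution has datum $\eta+\eps r+O(\eps^{1.99}e^{-cv^2})$ and magnetization $1+E$, where
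$$E(t)=\zeta^2\big(M(\zeta t)-M_\infty\big).$$
The function $e$ is Lipschitz, by \eqref{lin}. Splitting the integral at $t'$, we therefore have
$$\eps\int_0^\infty(1+t)\,|\zeta^2e(\zeta t)-e(t)|\dd t\lesssim\eps^{2.9}.$$
So \eqref{hypE} holds, with constants independent of $C_*$. Proposition \ref{propecho} gives
$$L^{-C}\eps^2T^{-1/2}\le\int_T^{2T}|E|\dd t\lesssim L^{-C_*}\eps^2T^{-1/2}.$$
This is impossible if $C_*=C+1$ and $\eps$ is small. \qed

\section{The linear equation: proof of Proposition \ref{proplin}}\label{seclin}

For an even Schwartz function $g$, let $F_g(t)=\int g\,(\cos x)\circ\psi_t\dd z$. Duhamel's formula for \eqref{lin} gives the Volterra equation
$$e=F_r+K*e,\qquad K=F_{G'(H)v\sin x},$$
where $*$ is the convolution on $[0,\infty)$. We use two results of \cite{FHR}.
\begin{itemize}
\item[(a)] (\cite[Theorem 2.2]{FHR}.) $F_g(t)$ has a limit $A_0(g)$, which is the integral of $g$ against the orbit average of $\cos x$. If the derivatives of $g$ of orders $1,\dots,k$ vanish at $(0,0)$, then $F_g-A_0(g)=O(t^{-2-k/2})$.
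\item[(b)] (\cite[Proposition 3.1, Lemma 3.2, Corollary 3.3]{FHR}.) We have $K=O(t^{-3})$. Under the Penrose condition, the solution of $u=F+K*u$ is $u=F+\mathcal R*F$ with $\mathcal R\in L^1$. If $F=O(\langle t\rangle^{-n})$ with $2\le n\le3$, then $u=O(\langle t\rangle^{-n})$.
\end{itemize}

\begin{lemma}\label{lemexp}
For each $N$ there are continuous linear forms $A_{j,n}$ such that, as $t\to+\infty$,
$$F_g(t)=A_0(g)+\sum_{j\ne0}\ \sum_{2|j|+1\le n\le N}A_{j,n}(g)\,t^{-n}e^{2ijt}+O(t^{-N-1}).$$
Any values with $A_{-j,n}=\overline{A_{j,n}}$ are attained by a real $g$.
\end{lemma}

\begin{proof}
Near $(0,0)$ we use the action-angle variables $(\theta,a)$. They are the polar form of smooth symplectic coordinates, in which the symmetry is $\theta\mapsto\theta+\pi$. By Taylor's formula, $g$ is a finite combination of functions $\chi_0(a)a^ke^{2ij\theta}$ with $k\ge|j|$ and $\chi_0$ a cutoff, plus a remainder which vanishes to high order. The remainder is handled by (a).

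The coefficient of $e^{-2ij\theta}$ in $\cos x$ is $a^{|j|}$ times a smooth function, which does not vanish at $a=0$ \cite[Proposition 7.12]{FHR}. The frequency of the orbit is $1-a/8+O(a^2)$. For $j\neq0$, repeated integration by parts in $a$ shows that the contribution of $\chi_0a^ke^{2ij\theta}$ is $e^{-2ijt}$ times an asymptotic series in $1/t$. This series starts with a nonzero multiple of $t^{-k-|j|-1}$. This proves the expansion, and the last assertion follows by solving a triangular system. The forms are continuous by the Banach--Steinhaus theorem.
\end{proof}

Take $N=\sigma+4$. We say that $u$ is \emph{$n$-balanced} if $u=O(\langle t\rangle^{-n})$ and
\begin{equation}\label{moments}
\int_0^\infty t^ku(t)e^{-2ijt}\dd t=0\qquad\text{for }1\le|j|\le N,\quad0\le k<n-1 .
\end{equation}
Expand $K(t-s)$ by Lemma \ref{lemexp}, and expand the powers of $t-s$ by Taylor's formula at $s=0$. If $u$ is $n$-balanced and $2\le n\le\sigma+1$, this gives
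\begin{equation}\label{half}
\int_0^{t/2}K(t-s)u(s)\dd s=O(t^{-n-2}\log t).
\end{equation}

\smallskip
\emph{Step 1: the target.} Choose a real $\sigma$-balanced function $e^\sharp$ equal to $t^{-\sigma}\cos2t$ for large $t$. The conditions \eqref{moments} can be met by modifying it on a bounded interval. We use \eqref{half}, and we expand $(t-s)^{-\sigma}$ to first order in $\int_0^{t/2}K(s)e^\sharp(t-s)\dd s$. This yields constants $k_1,k_2$ such that
$$F^\sharp:=e^\sharp-K*e^\sharp=\mathrm{Re}\big(e^{2it}(k_1t^{-\sigma}+k_2t^{-\sigma-1})\big)+O(t^{-\sigma-3/2}).$$

\smallskip
\emph{Step 2: the datum.} We claim that there is $r$ of the form \eqref{formr}, of integral zero, such that $F^\flat=F_r-F^\sharp$ is $(\sigma+\frac32)$-balanced. We first find a Schwartz function with these properties. Lemma \ref{lemexp} lets us match the coefficients $A_{j,n}$. Adding a function of $H$, we adjust $A_0$ and the integral. This gives $F^\flat=O(t^{-\sigma-3/2})$.

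Next we add functions $g$ supported in $\{H>0\}$ with only the first harmonic in the angle. On this region $\omega$ takes every positive value, and the first Fourier coefficient of $\cos x$ does not vanish \cite[Proposition 7.5]{FHR}. So $F_g$ can be any real function whose Fourier transform belongs to $C_c^\infty(\R\setminus\{0\})$. The moments \eqref{moments} of such functions can be prescribed freely. Indeed, otherwise some nonzero combination $Q$ of the functions $t^ke^{2ijt}$ would satisfy $\int_0^\infty QF_g=0$ for all these $g$. The Fourier transform of $Q\mathbf 1_{t>0}$ would then vanish outside $0$, whereas it is a nonzero rational function away from its poles.

The admissible $r$ thus form a nonempty closed affine subspace of finite codimension in the space of even Schwartz functions. It meets the dense linear subspace of functions \eqref{formr}.

\smallskip
\emph{Step 3: the remainder.} The function $u=e-e^\sharp$ solves $u=F^\flat+K*u$, so $u=O(\langle t\rangle^{-5/2})$ by (b). Suppose that $u=O(\langle t\rangle^{-n})$ for a half-integer $n\le\sigma+\frac12$. Since $\hat u=\hat F^\flat/(1-\hat K)=O(|\xi-2j|^\sigma)$ near $2j$, the function $u$ is $n$-balanced. By \eqref{half},
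$$u(t)-\int_0^{t/2}K(s)u(t-s)\dd s=O(\langle t\rangle^{-n-1}).$$
Put $w=\langle t\rangle^{n+1}u=O(\langle t\rangle)$. We multiply the last relation by $\langle t\rangle^{n+1}$ and use $\int s|K(s)|\dd s<\infty$, together with $\int_{t/2}^t|K(s)w(t-s)|\dd s\lesssim1$. We obtain $w-K*w=O(1)$, so $w$ is bounded by (b). By induction, $u=O(t^{-\sigma-3/2})$. \qed

\section{The nonlinear correction: proof of Proposition \ref{propearly}}\label{secearly}

Let $E=M-1$ and $\rho=f-\eta$, so that
\begin{equation}\label{eqrho}
\partial_t\rho+\{\rho,H\}=E\,G'(H)\,v\sin x+E\sin x\,\partial_v\rho,\qquad E=\int\rho\cos x\dd z .
\end{equation}
Along a characteristic, $\dot H=-E\,v\sin x$. So, as long as $\|E\|_{L^1(0,t)}\lesssim\eps$, the energy changes by $O(\eps\langle v\rangle)$, and
\begin{equation}\label{suprho}
|\rho(t,z)|\lesssim\eps e^{-cv^2}.
\end{equation}
In particular $|E(t)|\lesssim\eps$. We work on the largest interval $[0,T_*]\subset[0,\eps^{-2/5}]$ on which $\|E\|_{L^1}\le(\|e\|_{L^1}+1)\eps$.

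Let $\chi$ be a smooth function of $H$, equal to $0$ for $|H|\le\eps^5$ and to $1$ for $|H|\ge2\eps^5$, with $|\nabla\chi|\lesssim1/d$. Then $\int(1-\chi)\dd z\ls\eps^5$, and Lemma \ref{lempend} gives
$$\int e^{-cv^2}\,\big|\nabla\big(\chi\,(\cos x)\circ\psi_t\big)\big|\dd z\ls\langle t\rangle .$$
Set $R=E-\eps e$ and $\rho_2=\rho-\eps\rho_1$. We test \eqref{eqrho} and \eqref{lin} at time $s$ against $\chi\,(\cos x)\circ\psi_{t-s}$, and we integrate by parts in the quadratic term. For $0\le t_0\le t\le T_*$ this gives
\begin{equation}\label{duh}
R(t)=\int\rho_2(t_0)\,\chi\,(\cos x)\circ\psi_{t-t_0}\dd z+\int_{t_0}^tK(t-s)R(s)\dd s+O_*\Big(\eps\langle t\rangle\int_{t_0}^t|E|+\eps^4\Big).
\end{equation}

Taking $t_0=0$ and using (b), we get $|R(t)|\ls\eps^2\langle t\rangle$. In particular $T_*>t'$. The derivative of $\rho_2$ along the characteristics of \eqref{VHMF} is
$$R\,G'(H)\,v\sin x+\eps E\sin x\,\partial_v\rho_1 .$$
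For $d\ge\eps$, Duhamel's formula for \eqref{lin} and Lemma \ref{lempend} give $|\nabla\rho_1(s)|\ls\langle s\rangle e^{-cv^2}/d$. If $d\ge C\eps$ with $C$ large, then $d$ varies by at most a factor $2$ along the characteristic. If $d\le C\eps$ we simply use $|\rho_2|\lesssim\eps$. Therefore
\begin{equation}\label{rho2}
|\rho_2(t',z)|\ls t'^2\,\frac{\eps^2e^{-cv^2}}{\eps+d}.
\end{equation}

We now take $t_0=t'$ in \eqref{duh}. The first term is estimated in $L^2$ in time, by a smoothing argument in the manner of Kato \cite{Kato}. By Lemma \ref{lempend}(iii) and \eqref{coarea}, this term equals
$$\sum_{\ell\in\Z}\int g_\ell(y)\,e^{i\ell\omega(y)(t-t')}\dd y,\qquad|g_\ell(y)|\ls\langle\ell\rangle^{-3}\,t'^2\,\frac{\eps^2e^{-c|y|}}{\eps+d},$$
with $g_\ell=0$ for $|y|\le\eps^5$. The term $\ell=0$ is a constant, which we write as $(1-\hat K(0))\mu$. Thus $|\mu|\ls t'^2\eps^2$. For $\ell\ne0$, we change variables from $y$ to $\omega$, separately for $y<0$ and $y>0$, and apply Plancherel's theorem. The square of the $L^2(\R)$ norm of the $\ell$-th term is at most
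$$C\int\frac{|g_\ell|^2}{|\omega'|}\dd y\ls\langle\ell\rangle^{-6}t'^4\eps^4\int\frac{d\;e^{-c|y|}}{(\eps+d)^2}\dd y\ls\langle\ell\rangle^{-6}t'^4\eps^4 .$$

The function $R-\mu$ solves a Volterra equation on $[t',T_*]$. Its source consists of the terms $\ell\neq0$, the term $-\mu\int_{t-t'}^\infty K$, and the error in \eqref{duh}. Let $\mathcal N=\|R-\mu\|_{L^2(t',T_*)}$. By (b) and Young's inequality,
$$\mathcal N\ls t'^2\eps^2+\eps T_*^{3/2}\big(\eps^3+T_*|\mu|+T_*^{1/2}\mathcal N\big).$$
Since $\eps T_*^{5/2}\le1$ and $\eps T_*^2\le\eps^{1/5}$, we get $\mathcal N\ls t'^2\eps^2$. With the bound on $[0,t']$, this proves the stated estimate on $[0,T_*]$. It implies $\|E\|_{L^1(0,T_*)}\le\eps\|e\|_{L^1}+O(\eps^{1.59})$, so $T_*=\eps^{-2/5}$. \qed

\section{The effect of the separatrix: proof of Proposition \ref{propecho}}\label{sececho}

We keep the notation $\rho=f-\eta$. By \eqref{hypE}, $\|E\|_{L^1(0,2T)}\lesssim\eps$, so \eqref{suprho} holds on $[0,2T]$. We extend $E$ by zero outside this interval.

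\subsection{The separatrix map and its fold}\label{secmap}

On the separatrix orbit $z_0(t)$, the function $\cos x$ equals $\mathfrak c(t)=2\,\mathrm{sech}^2t-1$. The Melnikov function of the linear field is
$$m(\tau)=\int_0^\infty e(t)\,\mathfrak c'(t-\tau)\dd t .$$
It is bounded with all its derivatives, and it is $O(e^{2\tau})$ for $\tau<0$. By \eqref{tail}, as $\tau\to+\infty$,
\begin{equation}\label{asm}
m(\tau)=\kappa\tau^{-\sigma}\sin2\tau+\kappa'\tau^{-\sigma-1}\cos2\tau+O(\tau^{-\sigma-3/2}),\qquad\kappa=\frac{8\pi}{\sinh\pi}.
\end{equation}
This expansion can be differentiated with the same remainder, because the derivatives fall on $\mathfrak c'$. With $P_0(y)=\log(32/|y|)$, the separatrix map is
\begin{equation}\label{sepmap}
y_k=y_{k-1}+\eps m(\tau_k),\qquad\tau_{k+1}=\tau_k+P_0(y_k).
\end{equation}

Fix $s_0\in\frac\pi4+\pi\Z$ with $|s_0-1.75L|\le\pi$. Set
$$s_j=s_0+j\frac\pi2,\qquad I_j=[s_j-0.3,\,s_j+0.3],\qquad h_0=\eps\kappa s_0^{-\sigma}.$$
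Let $\tau\in[0.77L,1.79L]$ and $h_0/2\le|y|\le2h_0$, so that $L\le P_0(y)\le L+O(\log L)$. We look for the orbit of \eqref{sepmap} which is asymptotic to the free orbit $(\tau+nP_0(y),y)$ as $n\to+\infty$. Write $\tau_n=\tau+nP_0(y)+a_n$, $y_n=y(1-u_n)$ and $q=\eps m/y$. The equations become
\begin{equation}\label{fixed}
u_n=\sum_{k>n}q\big(\tau+kP_0(y)+a_k\big),\qquad a_n=\sum_{k\ge n}\log(1-u_k),\qquad n\ge0 .
\end{equation}
Suppose $k\ge1$, $|a_k|\le1$ and $\eps$ is small. By \eqref{asm}, the function $q$ and its first four derivatives, evaluated at the $k$-th argument, are at most an absolute constant times $(1.755/(0.76+k))^\sigma$. We choose $\sigma_0$ so large that
$$\varkappa=\sum_{k\ge1}k^5\Big(\frac{1.755}{0.76+k}\Big)^{\sigma}$$
is below a small absolute constant. Then \eqref{fixed} defines a contraction on the unit ball of $\ell^\infty$, with constant $O(\varkappa)$. Differentiating, we see that the solution $(a_n,u_n)$ and its derivatives of order at most $3$ in $(\partial_\tau,y\partial_y)$ are $O(\varkappa)$, with absolute constants. The energy before the crossing $\tau_0$ is
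$$Y(\tau,y):=y_{-1}=y\,Z(\tau,y),\qquad Z=1-u_0-q(\tau+a_0).$$
The derivatives of $Z$ of order at most $3$ in $(\partial_\tau,y\partial_y)$ are bounded.

The next lemma gives a level $h$ to which the curve $Y=0$ is tangent at exactly one point.

\begin{lemma}\label{lemfold}
There are $h\in[0.85h_0,1.15h_0]$ and $s$ with $|s-s_0|\le0.1$ such that:
\begin{itemize}
\item[(i)] $Y(s,h)=\partial_\tau Y(s,h)=0$, $\ \partial_yY(s,h)\in[\frac12,2]$, and $\partial_\tau^2Y(\tau,h)\ge h$ on $I_0$;
\item[(ii)] $|Y|+|\partial_\tau Y|\gtrsim h/L$ if $y=-h$, and also if $y=h$ and $\tau\notin I_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathfrak a(\tau)=\eps\kappa\tau^{-\sigma}/|y|$. By \eqref{asm}, in the $C^2$ norm in $\tau$,
$$Z=1-u_0-\mathrm{sgn}(y)\,\mathfrak a(\tau)\sin(2\tau+2a_0)+o(1)\qquad(\eps\to0).$$
So if $|Z|+|\partial_\tau Z|\le1/50$, then $\mathfrak a(\tau)\in[0.9,1.1]$ and $\tau\in I_j$ for some $j$ with $\mathrm{sgn}\,y=(-1)^j$.

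Consider the indices $j$ with $\mathfrak a(s_j)\in[0.8,1.25]$. They form an interval. For such $j$ and $\mathrm{sgn}\,y=(-1)^j$, we have $\partial_\tau^2Z\ge1$ on $I_j$. Hence $Z$ has a unique critical point in $I_j$. It lies within $O(\varkappa)+o(1)$ of $s_j$, and the critical value is
$$V_j(|y|)=1-\mathfrak a(s_j)+O(\varkappa)+o(1).$$
By the intermediate value theorem, $V_0(h)=0$ for some $h\in[0.85h_0,1.15h_0]$. Let $s$ be the corresponding critical point. At $(s,h)$ we have $\partial_yY=q(s+a_0)+O(\varkappa)=1+O(\varkappa)$. This proves (i).

Now replace $(\tau,y)$ by $(\tau+\pi/2,-y)$. This leaves $P_0(y)$ unchanged. In \eqref{fixed} and in $Z$, it replaces $q(t)$ by
$$-q(t+\pi/2)=\Big(1-\frac{\sigma\pi}{2t}\Big)q(t)+O\big(\mathfrak a(t)\,t^{-3/2}\big),$$
again by \eqref{asm}. By the contraction property, $a_0$ and $u_0$ change by $O(\varkappa\sigma/L)$, with an absolute constant. On $I_j$ we have $q(\tau+a_0)\ge1/2$, and therefore
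$$Z(\tau+\pi/2,-y)-Z(\tau,y)=\frac{\sigma\pi}{2\tau}\big(q(\tau+a_0)+O(\varkappa)+o(1)\big)\gtrsim\frac1L .$$
Thus $V_{j+1}(h)-V_j(h)\gtrsim1/L$, and $|V_j(h)|\gtrsim1/L$ for $j\ne0$. Since $|Z-V_j|\lesssim|\partial_\tau Z|^2$ on $I_j$, (ii) follows.
\end{proof}

Let $J=[0.78L,\,0.78L+P(h)]$. The inequalities in Lemma \ref{lemfold} persist, up to constants, for $y=\pm h(1+O(L^{-2}))$. For such $y$ and $\eps^2\le u\le1$, we claim that
\begin{equation}\label{sub}
\int_J\min\Big(1,\frac{uh}{|Y|}\Big)\dd\tau\ls\sqrt u,\qquad\int_J\min\Big(1,\frac{u|\partial_\tau Y|}{|Y|}\Big)\dd\tau\ls u .
\end{equation}
Moreover, the first bound improves to $O_*(u)$ if $y<0$ or if $I_0$ is removed from $J$.

Indeed, outside $I_0$ (on all of $J$ if $y<0$) we can cut $J$ into $O(L^2)$ intervals, on each of which either $|Y|\gtrsim h/L$ or $|\partial_\tau Y|\gtrsim h/L$. On $I_0$, for $y>0$, the function $Y$ is uniformly convex. This gives the first bound and its improvement. For the second, the set $\{|Y|\le u^2h\}$ has measure $O_*(u)$. On its complement, $|\partial_\tau Y|/|Y|$ has integral $O(L)$ over each interval where $Y$ is monotone.

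\subsection{The distribution on the levels $\pm h$}

Define
$$\Gamma(t)=r(z_0(-t))-r(\pi,0)-G'(0)\,m(t).$$
Since $r$ is even, its gradient vanishes at $(\pi,0)$, so $r(z_0(t))-r(\pi,0)=O(e^{-2|t|})$. The functions $\Gamma$ and $\Gamma'$ are bounded. As $t\to+\infty$,
\begin{equation}\label{asG}
\Gamma(t)=-G'(0)\kappa\,t^{-\sigma}\sin2t+O(t^{-\sigma-1}),
\end{equation}
and this can be differentiated with the same remainder. We set
$$\Delta(\tau,y)=\Gamma\big(\tau+a_0-P_0(Y)\big)+r(\pi,0)+G'(0)\,\frac{Y-y}\eps .$$
Since $\Gamma$ is bounded and Lipschitz, we have
\begin{equation}\label{lipG}
\big|\Gamma(t-P_0(Y))-\Gamma(\tilde t-P_0(\tilde Y))\big|\lesssim|t-\tilde t|+\min\Big(1,\frac{|Y-\tilde Y|}{|Y|}\Big).
\end{equation}

\begin{lemma}\label{lemcontrast}
For almost all $\tau\in J$ and $y=\pm h(1+O(L^{-2}))$,
$$\Big|\frac1\eps\rho\big(T,z_y(T-\tau)\big)-\Delta(\tau,y)\Big|\ls\eps^{0.04}T^{-1/2}+\min\Big(1,\frac{\eps^{0.05}hT^{-1}+\eps^{0.04}T^{-1/2}|\partial_\tau Y|}{|Y|}\Big).$$
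\end{lemma}

\begin{proof}
We follow backwards the characteristic $z(t)$ with $z(T)=z_y(T-\tau)$. Its energy stays $O(\eps)$. Let $\tilde\tau_k$ and $\tilde y_k$ be its crossing times and energies, as defined in Lemma \ref{lempass}.

\smallskip
\emph{Times $t\ge t'$.} By \eqref{hypE} and the choice of $\sigma_0$, the energy is $y+O(\eps^{1.1}/T)$ on $[t',T]$. The phase $\vartheta$ of Lemma \ref{lempend} satisfies $\dot\vartheta=1/P(H)+O(|E|/h)$. Hence, on $[t',T]$,
$$\vartheta(t)-\frac{t-\tau}{P(y)}=O_*\Big(\frac1h\int_{t'}^Tt\,|E|\dd t\Big)=O_*(\eps^{0.04}T^{-1/2}).$$
Crossings occur when $\vartheta$ is an integer. So we can number them in such a way that some $\tilde\tau_n\in[2t',3t']$ satisfies
$$\tilde\tau_n=\tau^\sharp+nP_0(y),\qquad|\tau^\sharp-\tau|\ls\eps^{0.04}T^{-1/2}.$$
Here we used $P(y)-P_0(y)=O(\eps L)$.

\smallskip
\emph{The crossings $0,\dots,n$.} We have $\dot H=E\,\frac{\mathrm d}{\mathrm dt}\cos x$. By Lemma \ref{lempass}, the time integral giving $\tilde y_k-\tilde y_{k-1}$ extends at least $L/2-C$ on each side of $\tilde\tau_k$, and outside this range $|\mathfrak c'(t-\tilde\tau_k)|\lesssim\eps$. Lemma \ref{lempass} and \eqref{hypE} therefore give
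$$\sum_{k=0}^n\big|\tilde y_k-\tilde y_{k-1}-\eps m(\tilde\tau_k)\big|\lesssim\frac{\eps^{1.1}}T+t'\eps^2\lesssim\frac{\eps^{1.1}}T .$$
They also give $\tilde\tau_{k+1}-\tilde\tau_k=P_0(\tilde y_k)+O(\eps L)$ whenever $|\tilde y_k|\ge\eps^3$.

Define $\tilde a_k$ and $\tilde u_k$ by $\tilde\tau_k=\tau^\sharp+kP_0(y)+\tilde a_k$ and $\tilde y_k=y(1-\tilde u_k)$ for $0\le k\le n$, and set them equal to $0$ for $k>n$. Descending induction on $k$ shows that they are $O(\varkappa)$. They solve \eqref{fixed}, with $\tau^\sharp$ in place of $\tau$, up to errors $O_*(t'\eps^{0.1}/T)$; the terms $k>n$ of \eqref{fixed} are negligible by the choice of $\sigma_0$. By the contraction property, with $\tilde Y=\tilde y_{-1}$,
$$\tilde\tau_0=\tau^\sharp+a_0(\tau^\sharp,y)+O(\eps^{0.05}/T),\qquad\tilde Y=Y(\tau^\sharp,y)+O(\eps^{0.05}h/T).$$
Taylor's formula then gives
\begin{equation}\label{Ytilde}
|\tilde Y-Y(\tau,y)|\ls\eps^{0.05}hT^{-1}+\eps^{0.04}T^{-1/2}|\partial_\tau Y(\tau,y)| .
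\end{equation}
If $|\tilde Y|<\eps^3$, then $|Y|$ is bounded by the right-hand side of \eqref{Ytilde}, and the lemma holds because its left-hand side is $O(1)$. So we assume $|\tilde Y|\ge\eps^3$. Then
$$\tilde\tau_{-1}=\tilde\tau_0-P_0(\tilde Y)+O(\eps L).$$

\smallskip
\emph{Back to time $0$.} Consecutive crossings are at least $L-C$ apart, and $0.77L\le\tilde\tau_0\le1.781L$. Hence $\tilde\tau_{-2}\le-0.217L$. Every crossing other than $\tilde\tau_{-1}$ is thus at distance at least $0.217L$ from $0$. The functions $\mathfrak c'(t)$ and $r(z_0(t))-r(\pi,0)$ are $O(e^{-2|t|})$, and $E=0$ for $t<0$. Lemma \ref{lempass} now gives
$$r(z(0))=r\big(z_0(-\tilde\tau_{-1})\big)+O(\eps^{0.43}),\qquad H(z(0))=\tilde Y-\eps m(\tilde\tau_{-1})+O(\eps^{1.43}+\eps^{1.1}/T).$$
Since $f$ is constant along characteristics,
$$\rho(T,z(T))=G(H(z(0)))-G(y)+\eps r(z(0))+O(\eps^{3/2}),$$
and so
$$\frac1\eps\rho(T,z(T))=\Gamma(\tilde\tau_{-1})+r(\pi,0)+G'(0)\frac{\tilde Y-y}\eps+O(\eps^{0.43}+\eps^{0.1}/T).$$
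By \eqref{rangeT}, the error is $O(\eps^{0.04}T^{-1/2})$. We conclude with \eqref{lipG} and \eqref{Ytilde}.
\end{proof}

\subsection{The contribution of the fold}

Fix a complex function $\varphi\in C_c^\infty(1,2)$ such that
\begin{equation}\label{choicephi}
\int\varphi(\xi)\,\xi^{-3/2-2i}\dd\xi=1,\qquad\int\varphi(\xi)\,\xi^{-3/2+2i}\dd\xi=0 .
\end{equation}
Let $\Phi(\nu)=\int\varphi(\xi)e^{i\nu\xi}\dd\xi$. This is a Schwartz function of integral zero. Put $\lambda=\omega(h)$. For $|\nu|\le\eps^{-\delta}$, let $y_+(\nu)>0$ and $y_-(\nu)<0$ be the solutions of $\omega(y)=\lambda+\nu/T$. By Lemma \ref{lempend},
$$y_+(0)=h,\qquad y_-(0)=-h(1+O(hL)),\qquad y_\pm(\nu)=y_\pm(0)\big(1+O_*(|\nu|/T)\big).$$

\begin{lemma}\label{lemJ}
The integrals
$$\mathcal J_\pm=\int_{|\nu|\le\eps^{-\delta}}\Phi(\nu)\int_J\Delta(\tau,y_\pm(\nu))\,e^{-i\lambda\tau}\dd\tau\dd\nu$$
satisfy $|\mathcal J_+|\gtrsim L^{-\sigma}T^{-1/2}$ and $|\mathcal J_-|\ls T^{-1}$.
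\end{lemma}

\begin{proof}
Since $\int\Phi=0$, we may subtract $\Delta(\tau,y_\pm(0))$ from the integrand, with an error smaller than any power of $\eps$. By \eqref{lipG}, the difference is
$$O_*\Big(\frac{|\nu|}T+\min\Big(1,\frac{|\nu|h}{T\,|Y(\tau,y_\pm(0))|}\Big)\Big).$$
By the improved form of \eqref{sub}, $\mathcal J_-$ and the part of $\mathcal J_+$ with $\tau\notin I_0$ are $O_*(1/T)$. On $I_0$ we have $Y(\tau,h)\gtrsim h(\tau-s)^2$. So the part with $\tau\in I_0$ and $|\tau-s|\ge\eps^{-\delta}T^{-1/2}$ is $O_*(\eps^\delta T^{-1/2})$.

In the remaining region, put $\tau=s+B_2T^{-1/2}u$, where
$$B_1=\frac{\partial_yY(s,h)}{\omega'(h)}\asymp hL^2,\qquad B_2=\Big(\frac{2B_1}{\partial_\tau^2Y(s,h)}\Big)^{1/2}\asymp L .$$
There $|u|\le\eps^{-\delta}/B_2$, and Taylor's formula gives
$$Y(\tau,y_+(\nu))=\frac{B_1}T\big(\nu+u^2+O(\eps^{0.04})\big).$$
We use \eqref{lipG} to discard the error term and to freeze $\tau+a_0$. We also freeze $e^{-i\lambda\tau}$. This leaves
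\begin{equation}\label{Jplus}
\mathcal J_+=B_2T^{-1/2}e^{-i\lambda s}\int\Big(\int\Phi(\nu)\,\Gamma\big(t_1+\log|\nu+u^2|\big)\dd\nu\Big)\dd u+O_*(\eps^\delta T^{-1/2}),
\end{equation}
with the same ranges of $u$ and $\nu$, and with
$$t_1=s+a_0(s,h)+\log\frac{B_1}{32T}=0.75L-\log T+O(\log L)\in[0.06L,\,0.66L].$$

For $|w|\le0.03L$, \eqref{asG} gives
$$\Gamma(t_1+w)=-G'(0)\kappa\,t_1^{-\sigma}\big(\sin(2t_1+2w)+\mathcal E(w)\big),\qquad|\mathcal E|+|\mathcal E'|\lesssim\frac{1+|w|}L .$$
The points of the domain where $w=\log|\nu+u^2|$ is outside this range satisfy $|\nu+u^2|\le\eps^{0.03}$. They contribute $O_*(\eps^{0.02})$ to the double integral. Using $\int\Phi=0$ once more, we find that the inner integral of $\Phi(\nu)\mathcal E(w)$ is $O(L^{-1}\langle u\rangle^{-3/2})$. Its integral in $u$ is therefore $O(1/L)$.

It remains to compute the main term. For $\xi>0$, the Fourier transform of $|\nu|^{\pm2i}$ is a nonzero constant $k_\pm$ times $\xi^{-1\mp2i}$. Hence
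$$\int\Phi(\nu)\,|\nu+u^2|^{\pm2i}\dd\nu=k_\pm\int\varphi(\xi)\,\xi^{-1\mp2i}e^{-i\xi u^2}\dd\xi .$$
This function decays rapidly in $u$. By Fresnel's formula, its integral over $\R$ is
$$k_\pm\sqrt\pi\,e^{-i\pi/4}\int\varphi(\xi)\,\xi^{-3/2\mp2i}\dd\xi .$$
By \eqref{choicephi}, exactly one of the two exponentials in $\sin(2t_1+2w)$ contributes. So the double integral in \eqref{Jplus} has modulus
$$\tfrac12\sqrt\pi\,|k_+G'(0)|\,\kappa\,t_1^{-\sigma}\,(1+O(1/L)).$$
Since $G'(0)\ne0$, the lemma follows.
\end{proof}

\subsection{End of the proof}

Let $\chi$ be the cutoff of Section \ref{secearly}. For $t\in[T,2T]$, we introduce the observable
$$\mathcal A(t,z)=\chi\int_t^\infty\varphi(t''/T)\,e^{-i\lambda t''}\,(\cos x)\circ\psi_{t''-t}(z)\dd t''=\chi\sum_{\ell\in\Z}b_\ell(z)\,\Theta(t,\ell\omega-\lambda).$$
The functions $b_\ell$ are those of Lemma \ref{lempend}, and
$$\Theta(t,\xi)=e^{-i\lambda t}\int_0^\infty\varphi\Big(\frac{t+u}T\Big)e^{i\xi u}\dd u,\qquad|\Theta|\lesssim\frac T{\langle T\xi\rangle},\qquad|\partial_\xi\Theta|\lesssim\frac{T^2}{\langle T\xi\rangle^2}.$$
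We use \eqref{coarea}. For $\ell\ne0$ we change variables from $y$ to $\omega$, and for $\ell=0$ we use $\lambda\asymp1/L$. This gives
$$\int e^{-cv^2}|\mathcal A|\dd z\ls1,\qquad\int e^{-cv^2}|\nabla\mathcal A|\dd z\ls T .$$

Now test \eqref{eqrho} against $\mathcal A$ on $[T,2T]$. We have $\mathcal A(2T)=0$ and
$$\partial_t\mathcal A+\{\mathcal A,H\}=-\varphi(t/T)\,e^{-i\lambda t}\chi\cos x .$$
By \eqref{suprho}, and since $\eps T\le1$,
\begin{equation}\label{upper}
\Big|\int\rho(T)\,\mathcal A(T)\dd z\Big|\ls(1+\eps T)\int_T^{2T}|E|\dd t+\eps^4\ls\int_T^{2T}|E|\dd t+\eps^4 .
\end{equation}

We bound the left-hand side from below. At time $T$,
$$\mathcal A\big(T,z_y(T-\tau)\big)=\chi\sum_{\ell\in\Z}C_\ell(y)\,e^{-i\ell\omega\tau}\,T\,\Phi\big(T(\ell\omega-\lambda)\big).$$
On the levels $|y|\le\eps^{3/2}$ we have $1/|\omega'|\ls\eps^{3/2}$, so by \eqref{suprho} these levels contribute $O_*(\eps^{5/2})$. On the other levels $P\le\frac32L+C$, so $|\ell\omega-\lambda|\gtrsim1/L$ for $\ell\ne1$. Up to errors smaller than any power of $\eps$, only the term $\ell=1$ remains, on the two bands $y=y_\pm(\nu)$ with $|\nu|\le\eps^{-\delta}$.

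We use \eqref{coarea} and change variables from $y$ to $\nu$. The factor $C_1e^{-i\omega\tau}/|\omega'|$ and the length $P(y)$ of the $\tau$-interval can be frozen at $\nu=0$, with relative errors $O_*(|\nu|/T)$. By Lemma \ref{lemcontrast} and \eqref{sub}, replacing $\rho/\eps$ by $\Delta$ changes the $\tau$-integral by $O_*(\eps^{0.02}T^{-1/2})$. Therefore
$$\int\rho(T)\,\mathcal A(T)\dd z=\frac\eps\pi\sum_\pm\frac{C_1(y_\pm(0))}{|\omega'(y_\pm(0))|}\Big(\mathcal J_\pm+O_*(\eps^{0.02}T^{-1/2})\Big)+O_*(\eps^{5/2}).$$
Both quotients are comparable to $hL\asymp\eps L^{1-\sigma}$. Also $\eps^{5/2}\le\eps^{2.16}T^{-1/2}$ by \eqref{rangeT}. Lemma \ref{lemJ} gives
$$\Big|\int\rho(T)\,\mathcal A(T)\dd z\Big|\gtrsim L^{1-2\sigma}\eps^2T^{-1/2}.$$
Together with \eqref{upper}, this proves Proposition \ref{propecho}. \qed

\section{Action-angle variables near the separatrix}\label{secaa}

Let $\Lambda=2+|\log d|$. Every point of energy $y\ne0$, $y>-2$, can be written as $\pm z_y(\vartheta P(y))$. This defines the phase $\vartheta\in\R/\Z$.

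\begin{lemma}\label{lempend}
\begin{itemize}
\item[(i)] The frequency $\omega$ is monotone on $(-2,0)$ and on $(0,\infty)$, and $1/|\omega'|\lesssim d\,\Lambda^2\langle y\rangle$. As $y\to0$,
$$P=\log\frac{32}{|y|}+O(|y|\Lambda),\qquad yP'=-1+O(|y|\Lambda),\qquad y^2P''=O(1).$$
\item[(ii)] For $|y|$ small and $|t|\le P(y)/2$, we have $|z_y(t)-z_0(t)|\lesssim|y|^{1/2}$, and the time derivative of $\cos x$ along $z_y$ is $\mathfrak c'(t)+O(|y|)$. Moreover $|\nabla\vartheta|\lesssim1/|y|$. For all $y\neq0$ and all $t$, $|D\psi_t|\lesssim\langle t\rangle\Lambda\langle v\rangle^C/d$.
\item[(iii)] We have $(\cos x)\circ\psi_t=\sum_\ell b_\ell\,e^{i\ell\omega t}$, where $b_\ell(\pm z_y(\tau))=C_\ell(y)e^{i\ell\omega\tau}$ and
$$|b_\ell|+d\,|\nabla b_\ell|\lesssim\langle\ell\rangle^{-3}\Lambda^C\langle v\rangle^C .$$
As $y\to0$, $C_1(y)=(4+o(1))/P(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $k^2=1+y/2$, and let $\boldsymbol K$ be the complete elliptic integral of the first kind. Then $P=2\boldsymbol K(k)$ for $y<0$ and $P=2\boldsymbol K(1/k)/k$ for $y>0$; see \cite[Propositions 7.2 and 7.9]{FHR}. We have $P'\neq0$, also at $y=-2$. The other claims follow from the classical expansions of $\boldsymbol K$ at $0$ and at $1$.

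(ii) The pendulum vector field is $1$-Lipschitz. So for $|t|\le P/2$,
$$|\partial_yz_y(t)|\lesssim e^{|t|}\lesssim|y|^{-1/2},\qquad|z_y(t)-z_0(t)|\lesssim|y|e^{|t|}.$$
The derivative of $\cos x$ is $-v\sin x$, and both factors are $O(e^{-|t|})$ along $z_0$. This gives the first two claims.

For $|\vartheta|\le1/2$, the map $(y,\vartheta)\mapsto z_y(\vartheta P(y))$ has $y$-derivative $O(1/|y|)$, $\vartheta$-derivative $O(\Lambda)$, and Jacobian of modulus $P$. Hence $|\nabla\vartheta|\lesssim1/|y|$. In these variables $\psi_t$ adds $t/P(y)$ to $\vartheta$, which gives the bound on $D\psi_t$ near the separatrix. Elsewhere we write $\psi_t(z)=\psi_{t-2nP(H(z))}(z)$, with $n$ the integer part of $t/2P$, and we use the smoothness of $P$.

(iii) We have
$$b_\ell(z)=\int_{-1/2}^{1/2}(\cos x)\big(\psi_{uP}(z)\big)e^{-2\pi i\ell u}\dd u .$$
We integrate by parts three times in $u$ and use (i) and (ii). Finally, by (ii), $P\,C_1$ tends to $\int_\R(\mathfrak c+1)\dd t=4$.
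\end{proof}

The last lemma describes one turn of a perturbed trajectory. Let $E$ be supported in a bounded interval, with $\|E\|_{L^\infty}\lesssim\eps$. Consider a solution $z(t)=(x(t),v(t))$ of $\ddot x=-(1+E)\sin x$ whose energy stays $O(\eps)$. Such a solution can only stop near $x=\pi$, where the force is repulsive. Except for a null set of trajectories, it therefore crosses $x=0$ at a sequence of times $\tilde\tau_k$, $k\in\Z$. Between $\tilde\tau_k$ and $\tilde\tau_{k+1}$, the function $\cos x$ decreases until a time $t_k$ and then increases. At time $t_k$, either $x=\pi$ or $v=0$. We set $\tilde y_k=H(z(t_k))$.

\begin{lemma}\label{lempass}
Both $t_k-\tilde\tau_k$ and $\tilde\tau_{k+1}-t_k$ are equal to $(1+O(\eps))P(\tilde y_k)/2$. For $t\in[t_{k-1},t_k]$,
$$z(t)=\pm z_0(t-\tilde\tau_k)+O(\eps^{1/2}),\qquad\frac{\mathrm d}{\mathrm dt}\cos x(t)=\mathfrak c'(t-\tilde\tau_k)+O(\eps).$$
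\end{lemma}

\begin{proof}
On $[\tilde\tau_k,t_k]$ we have $\dot H=E\frac{\mathrm d}{\mathrm dt}\cos x$, and $\cos x$ is monotone. Hence
$$|H(z(t))-\tilde y_k|\lesssim\eps\big(\cos x(t)-\cos x(t_k)\big)\le\eps\big(\tilde y_k+1+\cos x(t)\big).$$
The last inequality holds because $\tilde y_k+1+\cos x(t_k)=v(t_k)^2/2\ge0$. It follows that
$$v(t)^2=2(1+O(\eps))\big(\tilde y_k+1+\cos x(t)\big).$$
So $x(t)$ describes the same arc as the pendulum orbit of energy $\tilde y_k$, with the same speed up to a factor $1+O(\eps)$. The same argument applies on $[t_k,\tilde\tau_{k+1}]$. This gives the durations. It also gives
$$z(t)=\pm z_{\tilde y_k}(\tilde t\,)+O(\eps),\qquad\tilde t=(1+O(\eps))(t-\tilde\tau_k),$$
on $[\tilde\tau_k,t_k]$, and likewise with $\tilde y_{k-1}$ on $[t_{k-1},\tilde\tau_k]$. The two estimates now follow from Lemma \ref{lempend}(ii) and the exponential decay of $\dot z_0$ and $\mathfrak c''$.
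\end{proof}

\end{document}
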